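# A short proof of the Mayr–Wynne theorem on clonoids between modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mayr and Wynne proved that every clonoid from a finite distributive $R$-module to a coprime module is generated by its $n$-ary functions, where $n$ is the nilpotence degree of the Jacobson radical of $R$. For algebras polynomially equivalent to such modules, arity $n+1$ suffices. We give a short, self-contained proof consisting of one product formula in a group algebra and one induction. It also replaces $n$ by $\min(n,2)$. A supplement extends the argument to all finite modules.

## 1. Introduction

Rings have an identity, and modules are unitary left modules unless stated otherwise. A module is *distributive* if its lattice of submodules is distributive. Two algebras on the same set are *polynomially equivalent* if they have the same polynomial operations.

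A *clonoid* from an algebra $\mathbf A$ to an algebra $\mathbf B$ is a set of functions $A^k\to B$ ($k\ge1$) that is closed under precomposition with term operations of $\mathbf A$ and postcomposition with term operations of $\mathbf B$.

**Theorem (Mayr and Wynne [MW, Theorem 1.4]).** *Let $\mathbf A$ be polynomially equivalent to a finite distributive $R$-module, and let $n$ be the nilpotence degree of the Jacobson radical $J(R)$. Let $\mathbf B$ be polynomially equivalent to an $S$-module, with $|A|$ invertible in $S$.*

1. *Every clonoid from $\mathbf A$ to $\mathbf B$ is generated by its $(n+1)$-ary functions, and by its $n$-ary functions if $\mathbf A$ is an $R$-module.*
2. *If $B$ is finite, there are only finitely many clonoids from $\mathbf A$ to $\mathbf B$.*

### Previous work

Fioravanti [F] had treated regular modules over products of finite fields. The only proof of the full theorem that I know is the original one. It has four stages:

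- a reduction to products of local rings, using the structure of distributive modules over semiperfect rings;
- a covering of $A^k$ by submodules, analysed through the action of $\mathrm{GL}_k(R)$;
- two interpolation lemmas, with an induction over quotients nested inside an induction over submodules;
- a transfer to polynomially equivalent algebras, using the theory of abelian Mal'cev algebras.

Fioravanti, Kompatscher and Rossi [FKR] later proved that arity $g$ suffices when $\mathbf A$ is a finite $g$-dimensional vector space. For distributive modules they rely on [MW], as does Wynne [W].

There are related results in representation theory. Over a finite field, Kovács [K] showed that the ideal spanned by the matrices of rank at most $g$ in the matrix monoid algebra has an identity element, in coprime characteristic. Harman, Snowden and Zelingher [HSZ] gave a formula for this element. Djament and Gaujal [DG] proved finite-length theorems for functors over finite rings in coprime characteristic.

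### What is new

We give a shorter proof of a stronger statement.

**Theorem 1.** *Let $\mathbf A$ be polynomially equivalent to a finite distributive module over any ring $R$. Put $d=1$ if this module is semisimple, and $d=2$ otherwise. Let $\mathbf B$ be polynomially equivalent to an $S$-module, with $|A|$ invertible in $S$.*

1. *Every clonoid from $\mathbf A$ to $\mathbf B$ is generated by its $(d+1)$-ary functions, and by its $d$-ary functions if $\mathbf A$ is the module itself.*
2. *If $B$ is finite, there are only finitely many clonoids from $\mathbf A$ to $\mathbf B$.*

This contains the Mayr–Wynne theorem because $d\le n$. The inequality is trivial for $n\ge2$. For $n=1$ the ring $R$ is semisimple, and so is the module.

The case $n=1$ uses the tacit convention of [MW] that $R$ is finite, or at least semiperfect. Some such convention is necessary, since otherwise $R=\mathbb Z$, $A=\mathbb Z_4$ would contradict [MW, Lemma 5.2]. That lemma also shows that our bound $2$ is optimal for $\mathbb Z_{p^n}$ with $n\ge 2$, where the previous bound was $n$.

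Like Mayr and Wynne, we deduce the theorem from a linear identity satisfied by all functions. Say that a $k\times k$ matrix over $R$ has *rank at most $d$* if it equals $UV$ with $U\in R^{k\times d}$ and $V\in R^{d\times k}$. Equivalently, it is a sum of $d$ products of a column and a row.

**Theorem 2.** *Let $A$ be a finite distributive $R$-module, let $d$ be as above, and put $K=\mathbb Z[1/|A|]$. For each $k\ge1$ there are finitely many matrices $r\in R^{k\times k}$ of rank at most $d$, and coefficients $c_r\in K$ with $\sum_r c_r=1$, such that*

$$f(x)=\sum_r c_r\,f(rx)\tag{1}$$

*for every $K$-module $B$, every function $f\colon A^k\to B$ and every $x\in A^k$.*

The idea is to interpolate the identity matrix instead of the function $f$. We match the identity matrix by a formal combination of low-rank matrices, modulo one submodule of rows at a time. Formula (3) below corrects the error modulo a new submodule without disturbing the earlier ones. No decomposition of $R$ and no powers of its radical are needed.

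Sections 2 and 3 contain the complete proof and use no cited results. Lemmas 3 and 5 are standard, but we include their proofs. The elements $w$ in Lemma 4 are the analogues over $K$ of the elements of the functors $\mathrm Q^A$ of [DG]. Section 4 is a supplement and is not needed for Theorem 1.

## 2. Proof of the identity

**Lemma 3.** *A finite distributive module $M$ is cyclic, and the sum of its minimal submodules is direct.*

*Proof.* Let $M_1,\dots,M_q$ be the maximal submodules. By distributivity,

$$M_i+\bigcap_{j\ne i}M_j=\bigcap_{j\neq i}(M_i+M_j)=M.$$

So there is an element $a_i$ outside $M_i$ that lies in every other $M_j$. Then $\sum_i a_i$ lies in no maximal submodule, and hence generates $M$.

If $L_1,\dots,L_m$ are the minimal submodules, then $L_i\cap\sum_{j\ne i}L_j=\sum_{j\ne i}(L_i\cap L_j)=0$. ∎

### Notation

In proving Theorem 2 we may replace $R$ by $R/\operatorname{Ann}(A)$, since a factorization $UV$ lifts to $R$. Then $R$ is an additive subgroup of $A^A$. So $R$ is finite and $|R|$ is invertible in $K$.

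For an abelian group $G$, let $K[G]$ be its group algebra. It is commutative, with basis $[a]$ ($a\in G$), product $[a][b]=[a+b]$ and identity $1=[0]$. An element *vanishes modulo* a subgroup $H$ if its image in $K[G/H]$ is zero. If $|H|$ is invertible in $K$, put

$$e_H=\frac1{|H|}\sum_{h\in H}[h].$$

Since $[a]e_H$ depends only on $a+H$, we have $we_H=0$ whenever $w$ vanishes modulo $H$.

Let $F=R^{1\times k}$ be the left module of rows. Identify $F^k$ with the **additive** group of $k\times k$ matrices. An element of $K[F^k]$ has *rank at most $d$* if it is a $K$-linear combination of matrices of rank at most $d$. For a submodule $N\le F$, reducing all rows modulo $N$ gives a $K$-algebra homomorphism

$$\pi_N\colon K[F^k]\longrightarrow K[(F/N)^k].$$

For a column $v\in R^k$ and an element $a$ of a module $M$, write $va=(v_1a,\dots,v_ka)\in M^k$. If $a$ generates $M$, every element of $M^k$ has this form. For $M=F$ this is the usual product of a column and a row.

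### The correction step

**Lemma 4.** *Let $N\le F$ be such that $M=F/N$ is isomorphic to a subquotient of $A$. Suppose that $w\in K[M^k]$ vanishes modulo $L^k$ for every minimal submodule $L$ of $M$. Then there is $\lambda\in K[F^k]$ of rank at most $d$ such that*

$$\pi_N(\lambda)=w,\qquad \pi_{N'}(\lambda)=0\quad\text{for every submodule }N'\not\subseteq N\text{ of }F.$$

*Proof.* As a subquotient of $A$, the module $M$ is distributive, and it is semisimple if $d=1$. Let $L_1,\dots,L_m$ be its minimal submodules.

The hypothesis gives $w=w\prod_i(1-e_{L_i^k})$, and $1-e_{L_i^k}$ is the average of the elements $1-[t]$ with $t\in L_i^k$. By linearity we may therefore assume that

$$w=[y]\prod_{i=1}^m\bigl(1-[t_i]\bigr),\qquad y\in M^k,\quad t_i\in L_i^k.\tag{2}$$

If $d=1$, we may also assume $y=0$. Indeed, in that case $y=\sum_i y_i$ with $y_i\in L_i^k$, and we can absorb $[y_i]$ into the $i$-th factor using

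$$[y_i](1-[t_i])=(1-[y_i+t_i])-(1-[y_i]).$$

By Lemma 3, $M$ has a generator $a$, and the submodule $L_1\oplus\dots\oplus L_m$ has a generator $\sum_i s_i$ with $s_i\in L_i$. Choose columns $u,v\in R^k$ with

$$y=ua,\qquad \sum_i t_i=v\sum_i s_i,$$

taking $u=0$ if $d=1$. Since the sum of the $L_i$ is direct, $t_i=vs_i$ for every $i$. Lift $a$ and $s_i$ to rows $\alpha,\sigma_i\in F$, and put

$$\boxed{\;\lambda=[u\alpha]\cdot\Bigl(\frac1{|N|}\sum_{\nu\in N}[v\nu]\Bigr)\cdot\prod_{i=1}^m\bigl(1-[v\sigma_i]\bigr).\;}\tag{3}$$

Every matrix in the expansion of (3) has the form $u\alpha+v\rho$ for some row $\rho$. So $\lambda$ has rank at most $d$.

The map $\pi_N$ sends the middle factor to $1$ and the other factors to those of (2). So $\pi_N(\lambda)=w$.

Finally, let $N'\not\subseteq N$. The nonzero submodule $(N+N')/N$ of $M$ contains some $L_i$. Hence $\sigma_i\in\nu_0+N'$ for some $\nu_0\in N$, and

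$$\pi_{N'}\Bigl(\sum_{\nu\in N}[v\nu]\,\bigl(1-[v\sigma_i]\bigr)\Bigr)
=\pi_{N'}\Bigl(\sum_{\nu\in N}[v\nu]-\sum_{\nu\in N}[v(\nu+\nu_0)]\Bigr)=0.$$

So $\pi_{N'}(\lambda)=0$. ∎

### Proof of Theorem 2

Consider the submodules $N\le F$ for which $F/N$ is isomorphic to a subquotient of $A$. List them as $N_1=F,N_2,\dots,N_q$ in order of nonincreasing size. Every submodule that properly contains $N_j$ occurs earlier in the list.

Let $I$ be the identity matrix. Starting with $\lambda_0=0$, we construct elements $\lambda_j\in K[F^k]$ of rank at most $d$ such that

$$\pi_{N_i}\bigl([I]-\lambda_j\bigr)=0\qquad\text{for all } i\le j.\tag{4}$$

Given $\lambda_{j-1}$, put $w=\pi_{N_j}([I]-\lambda_{j-1})$. Every minimal submodule $L$ of $F/N_j$ equals $N_i/N_j$ for some $i<j$, so $w$ vanishes modulo $L^k$. Take $\lambda$ from Lemma 4 and put $\lambda_j=\lambda_{j-1}+\lambda$. Then (4) holds for $i=j$. It remains true for $i<j$, because $N_i\not\subseteq N_j$.

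Write $\lambda_q=\sum_r c_r[r]$. Equation (4) for $N_1=F$ says that $\sum_r c_r=1$.

Now let $f\colon A^k\to B$ and $x\in A^k$. The kernel $N$ of the homomorphism $F\to A$, $\rho\mapsto\rho x$, is on our list. Since $rx$ depends only on $r+N^k$, there is a $K$-linear map

$$K[(F/N)^k]\to B,\qquad [r+N^k]\mapsto f(rx).$$

Applying it to $\pi_N([I])=\pi_N(\lambda_q)$ gives (1). ∎

**Example.** For $A=R=\mathbb Z_2$ and $k=2$, the list consists of $F$ and its three lines. Taking $\lambda_1=[0]$, the construction gives

$$f(x)=f(0)+\frac12\sum_{v\ne0}\Bigl(\sum_{\rho v=1}f(v\rho x)-\sum_{\rho v=0}f(v\rho x)\Bigr),$$

where $v$ runs over columns and $\rho$ over rows. This is the identity of [MW, Example 3.2].

## 3. From the identity to clonoids

**Lemma 5.** *If an algebra is polynomially equivalent to a module, then every operation $p(x)=\sum_i r_ix_i$ with $\sum_i r_i=1$ is a term operation of the algebra.*

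*Proof.* The polynomial $p$ arises from a term operation by substituting constants for some extra variables. That term operation is a module polynomial, so it is affine. Replacing all the extra variables by a single variable $z$ therefore gives a term operation

$$t(x,z)=p(x)+h(z)$$

for some unary function $h$. Note that $t(z,\dots,z)=z+h(z)$.

For $p=x_1-x_2+x_3$ we have

$$p(x)=t\bigl(x_1,\;t(x_2,x_2,x_2,x_2),\;x_3,\;x_2\bigr),$$

so $x_1-x_2+x_3$ is a term operation. For general $p$, it follows that $p(x)=t(x,x_1)-t(x_1,\dots,x_1)+x_1$ is a term operation too. ∎

### Proof of Theorem 1

Since $|A|$ is invertible in $S$, the $S$-module $B$ is a $K$-module. By Lemma 5, the combination $\sum_r c_ry_r$ from Theorem 2 is a term operation of $\mathbf B$. Let $C$ be a clonoid from $\mathbf A$ to $\mathbf B$.

Suppose first that $\mathbf A$ is the module itself, and let $f\in C$ be $k$-ary. For each matrix $r=UV$ in (1), the function $f_r(y)=f(Uy)$ is a $d$-ary member of $C$, and $f(rx)=f_r(Vx)$. By (1), the functions $f_r$ generate $f$.

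In general, write a member of $C$ as $f(x,z)$ with $x\in A^k$, $k\geq 1$ and $z\in A$, adding a dummy variable if necessary. For a matrix $U$ put

$$U*_zx=z+U(x-z),$$

where $z$ is added or subtracted in every coordinate. By Lemma 5, the coordinates of $U*_zx$ are term operations of $\mathbf A$ in the variables $(x,z)$. For fixed $z$, apply (1) to the function $y\mapsto f(z+y,z)$ at the point $y=x-z$. This gives

$$f(x,z)=\sum_r c_r\,f(r*_zx,\,z).$$

For $r=UV$, the function $f_r(y,z)=f(U*_zy,z)$ is a $(d+1)$-ary member of $C$, and $f(r*_zx,z)=f_r(V*_zx,z)$. Again the functions $f_r$ generate $f$. This proves part 1.

If $B$ is finite, there are only finitely many sets of functions $A^{d+1}\to B$. So part 2 follows from part 1. ∎

This completes the proof of the Mayr–Wynne theorem.

## 4. Supplement: arbitrary finite modules

Distributivity entered only through Lemma 4. A variant of that lemma covers every finite module. Its proof uses characters of finite abelian groups and the Wedderburn–Artin theorem.

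**Theorem 6.** *Let $A$ be a finite $R$-module each of whose submodules can be generated by $g\ge1$ elements. Then the conclusions of Theorems 1 and 2 hold with $d=2g$, without the assumption of distributivity.*

*Proof.* It suffices to prove Lemma 4 with $d=2g$. Let $L_i=P_i/N$ ($1\le i\le m$) be the minimal submodules of $M=F/N$, and let $T$ be their sum. Both $M$ and $T$ are subquotients of $A$, so both are $g$-generated.

The character group $\widehat T$ is a right $R$-module via $(\chi r)(t)=\chi(rt)$. It is also $g$-generated. Indeed, $T$ and $\widehat T$ are modules over $R/J(R)=\prod_jR_j$, where the $R_j$ are finite simple rings. A left or right module over this product is $g$-generated exactly when its $j$-th component has at most $|R_j|^g$ elements for every $j$. Corresponding components of $T$ and $\widehat T$ have the same size.

A matrix $V\in R^{k\times g}$ defines additive maps $M^g\to M^k$ and $F^g\to F^k$. Write $V_*$ for the induced homomorphisms of group algebras. They commute with reduction modulo submodules. Put

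$$\varepsilon=\prod_i\bigl(1-e_{L_i^g}\bigr)\in K[M^g].$$

We claim that

$$w\prod_{V\in R^{k\times g}}\bigl(1-V_*\varepsilon\bigr)=0.\tag{5}$$

As $K\subseteq\mathbb C$, it is enough to check (5) under each complex character $\chi=(\chi_1,\dots,\chi_k)$ of $M^k$, extended linearly. Recall that a character sends $e_H$ to $1$ if it is trivial on $H$, and to $0$ otherwise.

If $\chi$ is trivial on some $L_i^k$, then $\chi(w)=0$. Otherwise, consider the submodule of $\widehat T$ generated by the restrictions $\chi_j|_T$. Its annihilator in $T$ is a submodule containing no $L_i$, and hence is zero. So the $\chi_j|_T$ generate $\widehat T$. We can therefore choose $V$ so that the $g$ components of $\chi\circ V$, restricted to $T$, generate $\widehat T$. Then $\chi\circ V$ is nontrivial on every $L_i^g$, which gives $\chi(V_*\varepsilon)=1$. This proves (5).

By (5), $w$ lies in the ideal generated by the elements $V_*\varepsilon$. By linearity we may assume $w=[y]\,V_*\varepsilon$ with $y\in M^k$. Since $M$ is $g$-generated, $y$ lifts to a matrix $r\in F^k$ of rank at most $g$. Put

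$$\lambda=[r]\cdot V_*\Bigl(e_{N^g}\prod_i\bigl(1-e_{P_i^g}\bigr)\Bigr).$$

Then $\lambda$ has rank at most $2g$, and $\pi_N(\lambda)=w$.

If $N'\not\subseteq N$, then $N\le P_i\le N+N'$ for some $i$. So $e_{N^g}$ and $e_{P_i^g}$ reduce to the same idempotent of $K[(F/N')^g]$. Hence $\pi_{N'}(\lambda)=0$. ∎

**Corollary 7.** *There are only finitely many clonoids between two finite modules of coprime order.*

*Proof.* Replace the ring $S$ of the target module $B$ by $S/\operatorname{Ann}(B)$. This preserves the term operations and makes $|A|$ invertible. Now apply Theorem 6. ∎

The converse is [MW, Theorem 1.3], and the two statements together establish Conjecture 1 of [FKR]. The qualitative finiteness in Corollary 7 is closely related to the finite-length theorem for linearized additive functors in [DG], which is stated over a coefficient field. Theorem 6 supplies an identity over $\mathbb Z[1/|A|]$ and an explicit arity.

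When $g$ is chosen minimal and $B$ is nontrivial, no arity below $g$ suffices [MW, Lemma 5.1]. So the bound $2g$ for modules is always within a factor of two of the optimum. For vector spaces the optimum is $g$ [FKR].
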